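\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\newcommand{\step}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title{Almost representations of $\su(2)$\\ with arbitrary defect}
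\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any three skew-Hermitian matrices lie within $C\epsilon$ of a representation of $\su(2)$, where $\epsilon$ is the error in the commutation relations and $C$ is an absolute constant. Nothing is assumed on the size of $\epsilon$, on the Casimir element or on the dimension. This holds both in the operator norm and in the Hilbert--Schmidt norm. For every other compact semisimple Lie algebra, it fails in both norms.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This article has two aims. Ioos, Kazhdan and Polterovich \cite{IKP} proved that an almost representation of $\su(2)$ lies at bounded distance from a genuine one, under hypotheses on its defect, its Casimir element and its dimension. Our first aim is to remove all three hypotheses, including the smallness of the defect, and to bound the distance optimally up to a constant factor. The second is to show that no other compact semisimple Lie algebra is stable in this global sense.

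\begin{rem}{\rm
The model results for groups \cite{GKR,K} concern small defects, as does the general theorem \cite[Th.\,3.2]{IKP} for Lie algebras. Large defects raise a different problem, since an almost representation may then carry the topology of a vector bundle. For Lie algebras in the rank metric, see \cite{Ba}.}
\end{rem}

\subsection{Almost representations}

Let $H$ be a finite-dimensional Hilbert space and $\fu(H)$ the space of its skew-Hermitian operators. We write $\|\cdot\|$ for the operator norm. Let $\fg$ be a compact semisimple Lie algebra with a basis $\{e_a\}$. For a linear map $t:\fg\to\fu(H)$, put
\begin{align*}
\df(t)&:=\max_{a<b}\big\|[t(e_a),t(e_b)]-t([e_a,e_b])\big\|\,,\\
\dist(t)&:=\min_\rho\max_a\|t(e_a)-\rho(e_a)\|\,,
\end{align*}
where $\rho$ runs over the representations $\fg\to\fu(H)$. We define $\df_2$ and $\dist_2$ in the same way, using the Hilbert--Schmidt norm $\|\cdot\|_2$ and replacing each maximum by the square root of the sum of squares.

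For $\su(2)$ we use a basis with $[L_j,L_{j+1}]=L_{j+2}$, $j\in\Z/3\Z$, and identify $t$ with the triple $x_j=t(L_j)$. The theorem \cite[Th.\,1.2]{IKP} deals with triples such that
\begin{equation}\label{IKP}
\Big\|\sum_jx_j^2+\frac{k^2}4+\frac{kc}2\Big\|\le r\,,\qquad
\df(x)\le\frac rk\,,\qquad \dim H<2(k+c)\,,
\end{equation}
where $r,c$ are fixed and the integer $k$ is large. It asserts that $c\in\Z$, that $\dim H=k+c$, and that $x$ is within $O(1)$ of an irreducible representation. Our results fall into three cases.

\step{First case} We begin with the operator norm.

\begin{thm}\label{main-op}
There is an absolute constant $C$ such that for every finite-dimensional Hilbert space $H$ and all $x_1,x_2,x_3\in\fu(H)$, there is a representation $\rho:\su(2)\to\fu(H)$ with
\[
\max_j\|x_j-\rho(L_j)\|\le C\max_j\big\|[x_j,x_{j+1}]-x_{j+2}\big\|\,.
\]
\end{thm}

Small defects are treated in Section \ref{sec-small}. The main part of the proof concerns large defects and occupies Sections \ref{sec-bundles} and \ref{sec-large}. The linear rate is optimal at every scale and in every dimension. Indeed, adding the scalar $i\epsilon$ to one generator of a representation gives a triple with $\df(x)=\dist(x)=\epsilon$, because representations are traceless.

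A hypothesis on the Casimir element now serves only to identify $\rho$.

\begin{cor}\label{cor-cas}
There is an absolute constant $C'$ with the following property. Let $s\ge1$ and $\epsilon\ge0$ be real, and suppose that
\[
\df(x)\le\epsilon\,,\qquad \Big\|\sum_jx_j^2+\frac{s^2-1}4\Big\|\le s\epsilon\,.
\]
Then every irreducible summand of the representation $\rho$ of Theorem \ref{main-op} has dimension within $C'\epsilon$ of $s$. In particular, $\rho$ is irreducible if $0<\dim H<2(s-C'\epsilon)$.
\end{cor}

\begin{proof}
A unit vector $v$ in a summand of dimension $n$ satisfies $n/2=(1/4+\sum_j\|\rho(L_j)v\|^2)^{1/2}$. Replacing $\rho(L_j)$ by $x_j$ changes the right hand side by at most $\sqrt3\,C\epsilon$, and the result is within $2\epsilon$ of $s/2$.
\end{proof}

Taking $s=k+c$ and $\epsilon=O(1/k)$, we recover \cite[Th.\,1.2]{IKP} with the error $O(1/k)$ in place of $O(1)$. The error $O(1)$ persists when the right hand sides of the first two inequalities in \eqref{IKP} are multiplied by $k$. The corollary remains informative for $\epsilon$ up to a small multiple of $k$.

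\step{Second case} In the Hilbert--Schmidt norm the constant is explicit.

\begin{thm}\label{main-hs}
Every triple $x_1,x_2,x_3\in\fu(H)$ satisfies
\[
\dist_2(x)\le 2.7\,\df_2(x)\,.
\]
\end{thm}

The proof is in Section \ref{sec-hs}. The inequality does not depend on the normalization of the trace. Hence $\su(2)$ is stable in the normalized Hilbert--Schmidt norm, with no bound on $\|x_j\|$ and no enlargement of $H$. The constant cannot be smaller than $2$, as one sees by multiplying the two-dimensional irreducible representation by $1/2$. We do not determine the best constant, and our methods leave open the following common extension of the two theorems.

\begin{conjecture}
Theorem \ref{main-op} holds for all unitarily invariant norms, with a constant independent of the norm.
\end{conjecture}

\step{Third case} Each of Theorems \ref{main-op} and \ref{main-hs} characterizes $\su(2)$.

\begin{thm}\label{main-rank}
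Let $\fg$ be a compact semisimple Lie algebra of rank at least $2$.
\begin{enumerate}
\item There are $c>0$ and linear maps $t_k:\fg\to\fu(H_k)$ of norm $O(k)$ such that $\df(t_k)=O(1)$ and $\dist(t_k)\ge ck$ for all large $k$.
\item There are linear maps $t'_k:\fg\to\fu(H'_k)$ such that $\df_2(t_k')=O(k)$ and $\dist_2(t_k')/k\to+\infty$.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec-rank}. The obstruction in the first statement is an index, in the tradition of the examples of Kazhdan \cite{K} and Voiculescu \cite{V}. The defects there are only bounded, so the statement does not bear on \cite[Conj.\,1.4]{IKP}, which concerns defects of order $1/k$.

\subsection{Application to quantization}

Let $f_1,f_2,f_3$ be real functions on a symplectic manifold with $\{f_j,f_{j+1}\}=-f_{j+2}$. Let $T_k$ be linear maps from real functions to Hermitian operators on finite-dimensional spaces $H_k$. Applying Theorem \ref{main-op} to $x_j=ikT_k(f_j)$ gives the following.

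\begin{cor}
If $\|[T_k(f_j),T_k(f_l)]-\frac ikT_k(\{f_j,f_l\})\|\le\delta_k/k$ for all $j,l$, then there are representations $\rho_k:\su(2)\to\fu(H_k)$ with
\[
\Big\|T_k(f_j)-\frac1{ik}\rho_k(L_j)\Big\|\le C\delta_k\,.
\]
\end{cor}

Thus the Dirac condition alone, with any remainder $o(1/k)$, quantizes a Hamiltonian $SU(2)$-action into a genuine representation. The proof of Theorem \ref{main-rank} shows that in higher rank this fails even with the usual remainder $O(1/k^2)$.

\medskip\noindent{\bf Conventions.} In Sections \ref{sec-boch}--\ref{sec-large}, the letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, and $C(b)$ depends only on $b$. Estimates on operators are in the operator norm, uniformly over the base in the case of bundle maps.

\section{Proofs based on a Bochner formula}\label{sec-boch}

For $a,b\in\fu(H)^3$, set $(a\times b)_i:=\sum_{j,l}\varepsilon_{ijl}[a_j,b_l]$, where $\varepsilon_{ijl}$ is the Levi-Civita symbol. The form $\langle a\times b,c\rangle$ is totally symmetric for the Hilbert--Schmidt product. Given a triple $x$, put
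\[
B:=\tfrac12x\times x-x\,,\qquad Da:=x\times a-a\,,\qquad\delta_j:=[x_j,\cdot\,]\,,\qquad \dv a:=\sum_j\delta_ja_j\,.
\]
Then $B_j=[x_{j+1},x_{j+2}]-x_j$, the operator $D$ is self-adjoint, and
\begin{equation}\label{taylor}
B(x+a)=B(x)+Da+\tfrac12a\times a\,.
\end{equation}
The Jacobi identity gives $\dv B=0$. Also $\dv DB=0$, since $DB$ is the gradient of the conjugation invariant function $\frac12\|B\|_2^2$. Finally, set
\[
(R_ja)_i:=\sum_l\varepsilon_{ijl}a_l\,,\qquad\nabla_j:=\delta_j+\tfrac12R_j\,,\qquad\Box:=\sum_j\nabla_j^2\,,
\]
and write $|a|^2$ for the positive operator $\sum_ja_j^*a_j$.

\begin{lemma}\label{bochner}
We have $|Da|^2\le2\sum_j|\nabla_ja|^2$. If $\dv a=0$, then
\begin{gather}
D^2a=-\Box a+\tfrac12a+B\times a\,,\label{weitz}\\
\langle B,a\times a\rangle\le\tfrac12\|Da\|_2^2-\tfrac12\|a\|_2^2\,.\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
The $R_j$ are skew-symmetric, $\sum_jR_j^2=-2$ and $\sum_jR_j\delta_j=D+1$. Hence $D=\sum_jR_j\nabla_j$, which gives the first claim, and $\Box=\sum_j\delta_j^2+D+\frac12$. Expanding the double cross product and using $\dv a=0$, we get
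\[
\big((D+1)^2a\big)_i=-\sum_j\delta_j^2a_i+\sum_j[\delta_j,\delta_i]a_j
=-\sum_j\delta_j^2a_i+\big((x+B)\times a\big)_i\,.
\]
This is \eqref{weitz}. Pairing it with $a$ and using the first claim gives \eqref{cubic}.
\end{proof}

\subsection{Case of the Hilbert--Schmidt norm}\label{sec-hs}

We vary $x$ in the direction $B$. This variation, combined with the Bochner formula, is used by Stern \cite{St} to show that minimizing Yang--Mills connections on $S^3$ are flat, and he refers to Jaffe and Taubes for the case of $\R^3$. See also \cite{IKKT} for a second variation argument in a related matrix model. We add a penalty term, which turns the instability into a bound on the distance.

\medskip\noindent{\bf Proof of Theorem \ref{main-hs}.}
Write $b(y):=\|B(y)\|_2$. We may assume that $b_0:=b(x)>0$. Put $m:=1.2\,b_0$, and let $y$ minimize the proper function
\[
F(y):=b(y)+\frac{w(y)}{\sqrt3}\,,\qquad w(y):=\sqrt{\|y-x\|_2^2+m^2}\,.
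\]
Suppose that $b(y)>0$. We evaluate everything at $y$ and set $a:=B/b$. The gradient of $b$ is $Da$, so the first order condition gives $3\|Da\|_2^2=1-m^2/w^2$. By \eqref{taylor} and \eqref{cubic}, the second derivative of $b$ in the direction $a$ is at most
\[
\frac{\|Da\|_2^2+\langle B,a\times a\rangle}b\le\frac{3\|Da\|_2^2-1}{2b}=-\frac{m^2}{2bw^2}\,.
\]
That of $w$ is at most $1/w$. The second order condition therefore yields
\[
2m^2\le4b\,\frac w{\sqrt3}\le F(y)^2\le F(x)^2=\Big(b_0+\frac m{\sqrt3}\Big)^2\,.
\]
This is false, since $1.2\,(\sqrt2-1/\sqrt3)>1$. Hence $y$ is a representation, and $F(y)\le F(x)$ gives $\|y-x\|_2^2\le3b_0^2+2\sqrt3\,b_0m<(2.7\,b_0)^2$.\qed

\subsection{Case of a small defect}\label{sec-small}

\begin{prop}\label{small}
There is an absolute $\epsilon_0>0$ such that $\dist(x)\le C\df(x)$ whenever $\df(x)\le\epsilon_0$.
\end{prop}

\begin{proof}
Put $\epsilon:=\df(x)$ and $E:=DB$, and run the flow $\dot x=-E$. It is the gradient flow of a non-negative function, so it exists for all $t\ge0$. We have $\dot B=-D^2B$ and $\dot E=-D^2E-B\times E$. By \eqref{weitz},
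\[
\dot B=\Box B-\tfrac12B-B\times B\,,\qquad\dot E=\Box E-\tfrac12E-2B\times E\,.
\]
Following Bernstein's method, put $Y:=|B|^2+t|E|^2$ and $\theta:=\|Y\|$. As the $R_j$ are skew-symmetric,
\[
\sum_j\delta_j^2|a|^2=\sum_i\big(a_i^*(\Box a)_i+(\Box a)_i^*a_i\big)+2\sum_j|\nabla_ja|^2\,.
\]
Together with $|E|^2\le2\sum_j|\nabla_jB|^2$, this gives
\[
\dot Y\le\sum_j\delta_j^2Y-Y+C\theta^{3/2}\,.
\]
A top eigenvector $v$ of $Y$ satisfies $\langle(\delta_j^2Y)v,v\rangle\le0$. Thus the right derivative of $\theta$ is at most $-\theta+C\theta^{3/2}$. For small $\epsilon$ it follows that $\theta\le3\epsilon^2e^{-t/2}$. Hence $B\to0$ and $\|\dot x_j\|\le C\epsilon\,t^{-1/2}e^{-t/4}$, so the flow converges to a representation within $C\epsilon$ of $x$.
\end{proof}

\section{Vector bundles over the sphere}\label{sec-bundles}

In this section we split a bundle over $S^2$ into line bundles, with estimates independent of the rank. Approximate diagonalization over two-dimensional spaces, without such estimates, is studied by Lin \cite{Lin} and Xue \cite{Xue}.

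Write $\one(A\ge s)$, and so on, for the spectral projections of a Hermitian operator $A$. We use the following standard facts.
\begin{itemize}
\item[(F1)] Let $\partial$ be a unitary covariant derivative, or a map $a\mapsto X'a-aX$ with $X,X'$ skew-Hermitian. For Hermitian $a$ and $f\in C_c^\infty(\R)$, Duhamel's formula gives $\|\partial f(a)\|\le C(f)\|\partial a\|$. In particular, rounding an almost projection to a projection, or replacing an almost isometry $a$ by its polar part $a(a^*a)^{-1/2}$, increases $\|\partial\,\cdot\|$ by at most an absolute factor.
\item[(F2)] For $d>0$, one has $\|\one(A'\le s)\,a\,\one(A\ge s+d)\|\le\|A'a-aA\|/d$.
\item[(F3)] For $A,A'\ge0$, one has $\|A-A'\|\le\|A^2-A'^2\|^{1/2}$.
\end{itemize}

\subsection{Loops of unitary matrices}

Loops are parametrized by $z=e^{i\theta}$, $\theta\in[0,2\pi]$.

\begin{lemma}\label{loop}
Every $b$-Lipschitz loop $g$ in $U(r)$ is joined to a loop of diagonal matrices by a $C(b)$-Lipschitz homotopy $S^1\times[0,1]\to U(r)$.
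\end{lemma}

\begin{proof}
Let $m$ be an even integer, large compared with $b$ and depending only on $b$. For $0\le j\le m$, solve $y_j'=\frac jm\,g'g^{-1}y_j$ with $y_j(0)=g(0)$. Choose Hermitian $B_j$ with $e^{2\pi iB_j}=y_j(0)^{-1}y_j(2\pi)$, whose spectrum lies in $[-\frac12,\frac12]$ for even $j$ and in $[0,1]$ for odd $j$. Then $g_j:=y_je^{-i\theta B_j}$ are loops, $g_0$ is constant and $g_m=g$. Homotopies can be multiplied and inverted pointwise, and $U(r)$ has diameter $\pi$. It is therefore enough to treat $f:=g_j^{-1}g_{j\pm1}$ for odd $j$. This loop satisfies $f(0)=1$ and
\[
-if'-\tfrac12f-\mathcal Tf=\xi\,,\qquad\|\xi\|\le b/m\,,
\]
where $\mathcal Tf:=(B_j-\frac12)f-fB_{j\pm1}$ is a contraction for the operator norm. Solving for the Fourier coefficients, we find that $f-\hat f(0)-\hat f(1)z$ is the convolution of $\xi$ with
\[
\sum_{l\ge0}\mathcal T^l\sum_{n\ne0,1}(n-\tfrac12)^{-l-1}z^n\,.
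\]
The inner sum has $L^2$-norm $O((2/3)^l)$. Hence $f=1-a+az+O(b/m)$ with $a:=\hat f(1)$. Unitarity gives $(1-a)^*a=O(b/m)$, so $a$ is within $O(b/m)$ of an orthogonal projection $P$. Thus $f=z^Pe^{i\phi}$, where $\phi$ is Hermitian, small and $C$-Lipschitz. Contract $\phi$ linearly to $0$, and conjugate $P$ to a diagonal projection along a path of length at most $\pi$.
\end{proof}

Fix a real diagonal matrix $\Lambda$. Call a map $u$ with values in $U(r)$ \emph{$b$-tame} if it is $b$-Lipschitz and the commutators of $u$ with $\Lambda$ and with $|\Lambda|$ have norm at most $b$. The next lemma is related to the homotopy lemma of \cite{BEEK}. The factorization in its proof is modelled on the decoupling of banded unitaries in \cite{GNVW}.

\begin{lemma}\label{tame}
Every $b$-tame loop $g$ is joined to a loop of diagonal matrices by a $C(b)$-tame homotopy.
\end{lemma}

\begin{proof}
We may assume that $b\ge1$. Let $\delta$ be a small absolute constant and put $w:=b/\delta$. Average $e^{it\Lambda/w}ge^{-it\Lambda/w}$ over $t\in\R$, against a fixed Schwartz probability density whose Fourier transform is supported in $(-1,1)$. This gives a $b$-Lipschitz loop $g^\flat=g+O(\delta)$ with $g^\flat_{il}=0$ whenever $|\Lambda_{ii}-\Lambda_{ll}|\ge w$. For $n\in\Z$, put
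\[
F_n:=\one(\Lambda<6nw)\,,\qquad G_n:=\one(\Lambda<(6n-3)w)\,,\qquad I_n:=G_{n+1}-G_n\,.
\]
Comparing $g$ with $g^\flat$, we see that $gF_ng^*=G_n+I_ngF_ng^*I_n+O(\delta)$. Rounding the middle term gives a $C(b)$-Lipschitz loop of projections $e_n\le I_n$, of the same rank as $I_nF_n$.

There is a $C(b)$-Lipschitz loop $v_n$ of unitaries of the range of $I_n$ with $v_nI_nF_nv_n^*=e_n$. Indeed, choose $v_n(0)$ with this property and solve $v_n'=[e_n',e_n]v_n$. The monodromy $v_n(0)^{-1}v_n(2\pi)$ commutes with $I_nF_n$, and we close up the path using its logarithm, as in the previous proof.

The loop $v:=\bigoplus_nv_n$ satisfies $vF_nv^*=gF_ng^*+O(\delta)$ for all $n$, so $v^*g^\flat$ commutes with every $F_n$ up to $O(\delta)$. With respect to the projections $F_{n+1}-F_n$, it has at most five non-zero block diagonals. It is therefore within $O(\delta)$ of its block diagonal part, whose polar part we call $\tilde v$. We obtain $g=v\tilde ve^{i\phi}$ with $\phi=O(\delta)$.

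A unitary which is block diagonal for one of our two decompositions commutes with $\Lambda$ and $|\Lambda|$ up to $6w$. Hence $v$, $\tilde v$ and $e^{i\phi}$ are $C(b)$-tame. By the power series of the logarithm, the homotopy $e^{is\phi}$, $s\in[0,1]$, is $C(b)$-tame too. It remains to apply Lemma \ref{loop} to each block of $v$ and $\tilde v$.
\end{proof}

\subsection{Splitting into line bundles}

Let $\omega$ be the invariant area form on the unit sphere with $\int\omega=2\pi$. Let $\cL$ be the homogeneous holomorphic Hermitian line bundle with curvature $-i\omega$. All bundles are Hermitian and all connections are unitary.

\begin{prop}\label{split}
Let $\kappa\ge1$, and let $E$ be a bundle over $S^2$ with a connection of curvature $-i\Theta\omega$. Let $\Phi,\Phi'$ be smooth Hermitian endomorphisms of $E$ such that
\[
\|\nabla\Phi\|\,,\ \|\nabla\Phi'\|\,,\ \big\|\Phi'-|\Phi|\big\|\,,\ \|\Theta-\Phi'\|\ \le\ \kappa\,.
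\]
Then there are a constant real diagonal matrix $\mu=\mathrm{diag}(\mu_i)$, integers $n_i=|\mu_i|+O(\kappa)$, a diagonal matrix $\alpha$ of real $1$-forms with $\|\alpha\|+\|d\alpha\|=O(\kappa)$, and a smooth unitary isomorphism $U:\bigoplus_i\cL^{n_i}\to E$ such that
\[
\nabla U=iU\alpha+O(\sqrt\kappa)\,,\qquad\Phi U=U\mu+O(\kappa)\,.
\]
\end{prop}

\begin{proof}
Let $\mu_1\le\dots\le\mu_r$ be the eigenvalues of $\Phi$ at one point. By Weyl's inequality, the ordered eigenvalues at any other point are $\mu_i+O(\kappa)$.

By a \emph{flag} we mean an ordered orthogonal decomposition of a fibre into lines. A flag turns $\mu$ into an endomorphism of the fibre. The \emph{speed} of a field of flags is the norm of the off-diagonal part of $u^{-1}\nabla u$, for any local unitary frame $u$ adapted to it. Call a Lipschitz field of flags \emph{good} if
\[
\Phi=\mu+O(\kappa)\,,\qquad\Theta=|\mu|+O(\kappa)\,,\qquad\text{and its speed is }O(\sqrt\kappa)\,.
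\]
Triangulate $S^2$ by geodesic triangles which, after scaling by $\sqrt\kappa$, are uniformly bi-Lipschitz to the unit disc. We construct a good field skeleton by skeleton.

On a given edge or triangle, trivialize $E$ by radial parallel transport of an ordered eigenbasis of $\Phi$ at a vertex. The hypotheses give $\Phi=\mu+O(\kappa)$ and $\Theta=|\mu|+O(\kappa)$ as matrices. Integrating the curvature along rays, we see that the connection form is $i\varsigma|\mu|+O(\sqrt\kappa)$, for a scalar $1$-form $\varsigma=O(\kappa^{-1/2})$. Put $\Lambda:=\mu/\kappa$. The field spanned by the columns of a unitary matrix $u$ is then good if and only if $u$ commutes with $\Lambda$ and $|\Lambda|$ up to $O(1)$, and the off-diagonal part of $u^{-1}du$ is $O(1)$ in the rescaled metric.

At the vertices take eigenflags of $\Phi$. Lemma \ref{tame} for constant loops joins each of the two flags at the ends of an edge to the coordinate flag. This gives a good field on the edges. On the boundary of a triangle, this field lifts to a $C$-tame loop: take the lift for which $u^{-1}du$ is off-diagonal, and close it up by a path of diagonal matrices. Lemma \ref{tame} extends the field over an annulus, on whose inner boundary it equals the coordinate flag. We extend it by this flag over the remaining disc.

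We have obtained a good Lipschitz section of the flag bundle. Mollifying it at a sufficiently small scale, we may assume it smooth, at the cost of doubling the bounds. Let $E=\bigoplus E_i$ be the resulting decomposition. The sum of the induced connections on the $E_i$ is $\nabla+O(\sqrt\kappa)$. By the Gauss equation, $E_i$ has curvature $-i\Theta_i\omega$ with $\Theta_i=|\mu_i|+O(\kappa)$. Its degree $n_i$ is the mean of $\Theta_i$, so $n_i=|\mu_i|+O(\kappa)$. The Green function of $S^2$ has integrable gradient, so we can solve $d\alpha_i=(n_i-\Theta_i)\omega$ with $\|\alpha_i\|=O(\kappa)$. Now $E_i$ and $(\cL^{n_i},\nabla+i\alpha_i)$ have the same curvature, hence are isomorphic as line bundles with connection. The sum of these isomorphisms is $U$.
\end{proof}

\section{Almost representations with large defect}\label{sec-large}

The idea is to pass from an almost representation to a bundle over $S^2$, to split this bundle by Proposition \ref{split}, and to quantize the result.

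\subsection{General setting}

Put $G:=SU(2)$, with a fixed bi-invariant metric.

\begin{lemma}\label{dilate}
Let $X$ be $S^2$ or $G$, and let $E\to X$ carry a connection whose curvature has norm at most $\kappa$, where $\kappa\ge1$. Let a compact Lie group $\Gamma$ act on $E$, preserving the metric and the connection and covering isometries. Then there are a finite-dimensional unitary $\Gamma$-module $W$ and a smooth equivariant isometric embedding $j:E\to X\times W$ with $\nabla j=O(\sqrt\kappa)$, where $X\times W$ carries the trivial connection.
\end{lemma}

\begin{proof}
Fix an even bump function $\chi$ supported in $(-1,1)$, and let $\tau_{y,y'}$ be parallel transport along the minimal geodesic from $y$ to $y'$. Define $j_y:E_y\to L^2(X,E)$ by
\[
(j_yv)(y'):=c\,\chi\big(\sqrt\kappa\,d(y,y')\big)\,\tau_{y,y'}v\,,
\]
where the constant $c$ makes it isometric. This map is equivariant. Differentiating the cutoff in $y$ costs $O(\sqrt\kappa)$. The covariant derivative of $\tau_{y,y'}$ in $y$ is an integral of the curvature along the geodesic, hence is $O(\kappa\,d(y,y'))=O(\sqrt\kappa)$. By the Peter--Weyl theorem and compactness, some invariant finite rank projection $\Pi$ makes $\Pi j$ uniformly close to $j$. Take the polar part of $\Pi j$ and use (F1).
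\end{proof}

A \emph{model bundle} is a finite sum $\cE=\bigoplus\cL^{n_i}$ with $n_i\ge0$. By the Borel--Weil theorem, the spaces $H^0(\cE)$ of holomorphic sections exhaust the finite-dimensional unitary representations of $G$. We write $N$ for the operator equal to $n_i$ on the $i$-th summand, both on $\cE$ and on $H^0(\cE)$. We put $\one_{\ge k}:=\one(N\ge k)$ and $\cE_{\ge k}:=\one_{\ge k}\cE$.

A smooth bundle map $a:\cE\to\cE'$ defines the Toeplitz operator $T(a):H^0(\cE)\to H^0(\cE')$, which is $a$ followed by the orthogonal projection $\Pi$ onto holomorphic sections. The group $G$ acts by conjugation on bundle maps and on operators. In both cases we set $|a|_1:=\max_j\|L_j\cdot a\|$. Seminorms of this kind are used by Rieffel \cite{Rie} to compare projections over $S^2$ and over matrix algebras.

The map $T$ is a unital equivariant contraction. It commutes with adjoints and with multiplication by functions of $N$. In particular $|T(a)|_1\le|a|_1$. Moreover,
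\begin{equation}\label{lip}
C^{-1}|a|_1\le\|\nabla a\|+\|Na-aN\|\le C|a|_1\,.
\end{equation}
Indeed, at a point of $S^2$ the generator of the stabilizer acts on the fibre by $\pm iN/2$, and its orthogonal complement acts by covariant derivatives. We need the following form of the usual Toeplitz calculus, uniform in the bundles.

\begin{lemma}\label{toeplitz}
Let $\cE$ be a model bundle with $N\ge k\ge1$.
\begin{itemize}
\item[(a)] Every operator on $H^0(\cE)$ is of the form $T(a)$.
\item[(b)] For maps $b:\cE'\to\cE$ and $a:\cE\to\cE''$ of model bundles,
\[
\|T(ab)-T(a)T(b)\|\le C\|\nabla a\|\,\|\nabla b\|/k\,.
\]
\item[(c)] For $a:\cE\to\cE$, we have $\|a\|\le\|T(a)\|+C|a|_1/\sqrt k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Schwartz kernel of an operator orthogonal to all $T(a)$ vanishes on the diagonal. It is holomorphic in one variable and antiholomorphic in the other, so it vanishes identically.

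(b) The Bochner--Kodaira formula gives $\|(1-\Pi)s\|_{L^2}\le Ck^{-1/2}\|\bar\partial s\|_{L^2}$ for sections of $\cE$. Hence $(1-\Pi)b\Pi=O(\|\nabla b\|/\sqrt k)$, and likewise for $a^*$. Now use $T(ab)-T(a)T(b)=\Pi a(1-\Pi)b\Pi$.

(c) Fix $y\in S^2$, and write $d$ for the distance to $y$ and $\tau$ for radial parallel transport from $y$. For a unit vector $v\in\cE_y$, the coherent state $s_v:=\sqrt{N+1}\,\cos^N(d/2)\,\tau v$ is holomorphic. With respect to the invariant probability measure, it has norm $1$ and $\int d^2|s_v|^2=O(1/k)$. Replacing $\tau^{-1}a\tau$ by $a(y)$ therefore gives, for unit vectors $v,w$,
\[
\langle T(a)s_v,s_w\rangle=\langle\tilde av,w\rangle+O(\|\nabla a\|/\sqrt k)\,.
\]
Here $\tilde a$ is obtained from $a(y)$ by multiplying its $(n,n')$ block by the number $2\sqrt{(n+1)(n'+1)}/(n+n'+2)$. Equivalently,
\[
\tilde a=\int_\R(N+1)^{it}a(y)(N+1)^{-it}\,\frac{dt}{\cosh\pi t}\,.
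\]
Thus $\|\tilde a-a(y)\|\le C\|[\log(N+1),a]\|\le C\|[N,a]\|/k$, by the resolvent formula for the logarithm. We conclude by \eqref{lip}.
\end{proof}

\subsection{Proof of Theorem \ref{main-op}}

By Proposition \ref{small}, it suffices to show that $\dist(x)\le C\epsilon$ whenever $\epsilon\ge1$ and $\df(x)\le\epsilon$. Let $\eta>0$ be a small absolute constant, and set
\[
\ell:=\sqrt\epsilon/\eta\,,\qquad k:=\ell^2/\eta^2\,,\qquad K:=k/\eta=\epsilon/\eta^5\,.
\]
All implied constants below are independent of $\eta$. We show that $\dist(x)=O(K)$ once $\eta$ is small enough.

The proof has four steps. In Step 1 we describe $x$ by a Toeplitz symbol which is almost a projection where $N$ is large. In Step 2 we make a genuine bundle out of this symbol and split it. In Step 3 we quantize the splitting, and in Step 4 we return to $H$.

\step{Step 1} The left invariant connection $d+x(g^{-1}dg)$ on $G\times H$ has curvature $[x(\xi),x(\zeta)]-x([\xi,\zeta])$, of norm $O(\epsilon)$. Apply Lemma \ref{dilate} with $\Gamma=G$ and evaluate at the identity. We get a representation $(W,\pi)$ and an isometry $\iota:H\to W$ with
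\begin{equation}\label{iota}
\pi(L_j)\iota-\iota x_j=O(\sqrt\epsilon)\,.
\end{equation}
The projection $Q:=\iota\iota^*$ satisfies $|Q|_1=O(\sqrt\epsilon)$.

Write $e^{\pm i\theta}$, $\theta\in[0,\pi]$, for the eigenvalues of $g\in G$. Consider the probability density on $G$ proportional to $\big(\sin((h+\frac12)\theta)/\sin\frac\theta2\big)^6$, with $h:=\lfloor\ell/7\rfloor$. It is a combination of characters of dimension at most $\ell$, and by Weyl's integration formula the mean of $\theta$ is $O(1/\ell)$. Averaging $gQg^{-1}$ against it gives a positive contraction $Q'=Q+O(\eta)$ which is \emph{band limited}, meaning that it lies in a sum of irreducible $G$-modules of dimension at most $\ell$. By the Clebsch--Gordan rule, $Q'$ changes $N$ by at most $\ell\le k/2$.

Write $\one_{\ge k}W=H^0(\cE)$. By Lemma \ref{toeplitz}(a) and equivariance, we have $\one_{\ge k}Q'\one_{\ge k}=T(q)$ for a band limited Hermitian endomorphism $q$ of $\cE$. Then
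\begin{equation}\label{Qq}
T(q)\one_{\ge2k}=Q\one_{\ge2k}+O(\eta)\,,\qquad T(q)^2\one_{\ge2k}=Q\one_{\ge2k}+O(\eta)\,.
\end{equation}
Bernstein's inequality for trigonometric polynomials gives $|q|_1\le\ell\|q\|$. By Lemma \ref{toeplitz}(c), $\|q\|\le1+C\eta\|q\|$, so that $\|q\|\le2$ and $|q|_1\le2\ell$. By \eqref{Qq} and Lemma \ref{toeplitz}(b), $T((q^2-q)\one_{\ge2k})=O(\eta)$. Applying Lemma \ref{toeplitz}(c) again, we obtain
\begin{equation}\label{almostproj}
(q^2-q)\one_{\ge2k}=O(\eta)\,.
\end{equation}

\step{Step 2} The symbol $q$ need not be close to a projection where $N<2k$. We get around this by joining the ranges of $q$ and $1-q$ into a single bundle. Fix smooth real functions with $\varphi^2+\psi^2=1$, such that $(\varphi,\psi)=(0,1)$ on $(-\infty,\frac13]$ and $(\varphi,\psi)=(1,0)$ on $[\frac23,\infty)$. Fix a smooth $\gamma\ge0$ with $\gamma(t)=0$ for $t\le2$ and $\gamma(t)=t$ for $t\ge3$. Put $\tilde N:=k\gamma(N/k)$ and $b:=(\varphi\psi)(q)$. On $\cE\oplus\cE$, define
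\[
p:=\begin{pmatrix}\varphi(q)^2&b\\ b&\psi(q)^2\end{pmatrix}\,,\qquad
A:=\begin{pmatrix}\tilde N&0\\0&-\tilde N\end{pmatrix}\,.
\]
Then $p$ is a projection and $A$ is parallel. By \eqref{lip} and (F1), the entries of $p$ have covariant derivatives $O(\ell)$ and commute with $\tilde N$ up to $O(\ell)$. Since $|t^2-t|\ge\frac29$ on the support of $\varphi\psi$, \eqref{almostproj} gives
\[
\tfrac29\|b\tilde N\|\le\|(q^2-q)b\tilde N\|\le\|(q^2-q)\tilde Nb\|+C\ell\le C\eta\|\tilde Nb\|+C\ell\,.
\]
As $\|b\tilde N\|=\|\tilde Nb\|$, this norm is $O(\ell)$. Consequently
\begin{equation}\label{pA}
\|\nabla p\|+\|[A,p]\|+\big\|[\,|A|,p]\big\|=O(\ell)\,.
\end{equation}

Let $E$ be the range of $p$, with the connection $p\nabla$, and set $\Phi:=pAp$ and $\Phi':=p|A|p$. The covariant derivative of $\Phi$ on $E$ is the sum of $p(\nabla p)(1-p)Ap$ and its adjoint. It is thus $O(\ell^2)$ by \eqref{pA}, and the same holds for $\Phi'$. Both $\Phi^2$ and $\Phi'^2$ equal $pA^2p+O(\ell^2)$, so $\Phi'=|\Phi|+O(\ell)$ by (F3). The Gauss equation gives $\Theta=pNp+O(\ell^2)=\Phi'+O(k)$. Proposition \ref{split} therefore applies with $\kappa=Ck$. Viewing $U$ as a map into $\cE\oplus\cE$, we have
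\[
UU^*=p\,,\qquad\nabla U=iU\alpha+O(\sqrt k)\,,\qquad AU=U\mu+O(k)\,.
\]

Let $\cE_0$ be the sum of the $\cL^{n_i}$ with $\mu_i\ge2K$, and let $U_0$ be the restriction of $U$ to $\cE_0$. On $\cE_0$ we have $N=\mu+O(k)$ and $N\ge K$. By (F2),
\[
\one(A<K)U_0=O(\eta)\,,\qquad\one(A\ge3K)(p-U_0U_0^*)=O(\eta)\,.
\]
The range of $\one(A\ge K)$ is $\cE_{\ge K}\oplus0$, and $A=N$ there. Let $j:\cE_0\to\cE_{\ge K}$ be the polar part of $\one(A\ge K)U_0$. By (F1), this isometry satisfies
\begin{equation}\label{jder}
\nabla j=ij\alpha+O(\sqrt k)\,,\qquad Nj-jN=O(k)\,.
\end{equation}
Since $|\varphi(t)^2-t|\le C|t^2-t|$, we have $(\varphi(q)^2-q)\one_{\ge2k}=O(\eta)$. Using $pU_0=U_0$ and $j=U_0+O(\eta)$, we conclude that
\begin{equation}\label{jq}
qj=j+O(\eta)\,,\qquad\one_{\ge3K}(q-jj^*)=O(\eta)\,.
\end{equation}

\step{Step 3} The derivative $\nabla j$ may be of order $k$, which is too large for Lemma \ref{toeplitz}(b). We therefore factor $j$ into $m:=\lceil\sqrt k\rceil$ maps with derivative $O(\sqrt k)$, and quantize them one at a time.

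For $0<s<m$, apply Lemma \ref{dilate} to the trivial line bundle over $S^2$ with connection $d+i\frac sm\alpha_i$, whose curvature is $O(k)$. Tensor by $\cL^{n_i}$ and sum over the summands of $\cE_0$. This gives model bundles $\cE_s$ with $N\ge K$ and isometries $j_s:\cE_0\to\cE_s$ such that
\[
\nabla j_s=i\tfrac sm\,j_s\alpha+O(\sqrt k)\,,\qquad Nj_s=j_sN\,.
\]
Put $j_0:=1$, $j_m:=j$ and $\cE_m:=\cE_{\ge K}$. For $|s-t|\le1$, the map $a_{st}:=j_sj_t^*$ satisfies
\[
\nabla a_{st}=i\tfrac{s-t}m\,j_s\alpha j_t^*+O(\sqrt k)=O(\sqrt k)\,.
\]
By \eqref{lip} and \eqref{jder}, $|a_{st}|_1$ is $O(\sqrt k)$ if $s,t<m$, and $O(k)$ otherwise. For indices $s,t,u$ which differ pairwise by at most $1$, Lemma \ref{toeplitz}(b) gives
\[
T(a_{st})T(a_{tu})=T(a_{su})+O(k/K)=T(a_{su})+O(\eta)\,.
\]
Hence $T(a_{ss})$ rounds to a projection $P_s=T(a_{ss})+O(\eta)$, with $P_0=1$. The operator $Y_s:=P_sT(a_{s,s-1})P_{s-1}$ satisfies $Y_s^*Y_s=P_{s-1}+O(\eta)$ and $Y_sY_s^*=P_s+O(\eta)$. Therefore
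\[
V_s:=Y_s(Y_s^*Y_s+1-P_{s-1})^{-1/2}
\]
is a partial isometry with $V_s^*V_s=P_{s-1}$ and $V_sV_s^*=P_s$. These identities are exact, so the errors $O(\eta)$ do not accumulate. By (F1), $|V_s|_1=O(\sqrt k)$ for $s<m$, and $|V_m|_1=O(k)$. The product $V:=V_m\cdots V_1$ is thus an isometry $H^0(\cE_0)\to W$ with
\begin{equation}\label{V}
|V|_1=O(k)\,,\qquad P:=VV^*=T(jj^*)+O(\eta)\,.
\end{equation}

\step{Step 4} Lemma \ref{toeplitz}(b) gives $T(q)T(jj^*)=T(qjj^*)+O(\eta)$. Together with \eqref{Qq}, \eqref{jq} and \eqref{V}, this yields
\begin{equation}\label{QP}
QP=P+O(\eta)\,,\qquad\one_{\ge3K}(Q-P)=O(\eta)\,.
\end{equation}
By the first estimate, $\iota^*V$ is an almost isometry. Let $S:H^0(\cE_0)\to H$ be its polar part, and let $\pi_0$ be the representation on $H^0(\cE_0)$. By \eqref{iota}, \eqref{V} and (F1),
\begin{equation}\label{S}
x_jS-S\pi_0(L_j)=O(k)\,.
\end{equation}

It remains to bound $x_j$ on the range of $Z:=1-SS^*$. By \eqref{S}, $[x_j,Z]=O(k)$. Let $v\in ZH$ be a unit eigenvector of $Zx_jZ$, with eigenvalue $i\lambda$. Then $\pi(L_j)\iota v=i\lambda\,\iota v+O(k)$. Since $P\iota v=0$ and $Q\iota v=\iota v$, the second estimate in \eqref{QP} shows that $\|\one(N<3K)\iota v\|\ge\frac12$. The projection $\one(N<3K)$ commutes with $\pi(L_j)$, and $\pi(L_j)$ has norm at most $3K/2$ on its range. Hence $\lambda=O(K)$, and so $x_jZ=O(K)$.

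Now $\rho:=S\pi_0S^*$ is a representation on $H$, trivial on $ZH$, and
\[
x_j-\rho(L_j)=\big(x_jS-S\pi_0(L_j)\big)S^*+x_jZ=O(K)\,.
\]
As $K=\epsilon/\eta^5$, the theorem follows.\qed

\section{Compact Lie algebras of higher rank}\label{sec-rank}

In this section we prove Theorem \ref{main-rank}. Implied constants may depend on everything except $k$.

Let $G$ be the simply connected group with Lie algebra $\fg$. We identify $\fg$ with its dual by an invariant inner product, and take the basis $\{e_a\}$ orthonormal. Let $\varrho$ be the half-sum of the positive roots, and let $n\ge2$ be their number. The irreducible representation $(V_\mu,\rho_\mu)$ of highest weight $\mu$ has Casimir eigenvalue $|\mu|^2+2\langle\mu,\varrho\rangle$ and dimension $\Delta(\mu+\varrho)$, where
\[
\Delta(y):=\prod_{\beta>0}\frac{\langle y,\beta\rangle}{\langle\varrho,\beta\rangle}\,.
\]
The polynomial $\Delta$ is homogeneous of degree $n$. It takes integer values on the weight lattice, since each weight is either singular or Weyl conjugate to some $\mu+\varrho$. The value of the Casimir shows that a unit highest weight vector $v$ satisfies
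\begin{equation}\label{hw}
\sum_a\big\|\rho_\mu(e_a)v-i\langle\mu,e_a\rangle v\big\|^2=2\langle\mu,\varrho\rangle\,.
\end{equation}

\subsection{Case of the operator norm}

We use the quantization of Ma and Marinescu. Let $M$ be a closed K\"ahler manifold with a prequantum line bundle $L$, and let $E$ be a Hermitian bundle with connection, not necessarily holomorphic. Let $D_k$ be the spin$^c$ Dirac operator twisted by $L^k\otimes E$, and let $T_k(f)$ be the compression of a function $f$ to $H_k:=\ker D_k$. For large $k$, this kernel lies in even degree and the non-zero spectrum of $D_k^2$ is bounded below by $ck$, for some $c>0$ \cite[Th.\,1.1,\,2.5]{MM02}. By \cite[Th.\,1.1]{MM08}, for $f,g\in C^\infty(M)$,
\begin{equation}\label{MM}
\begin{split}
T_k(f)T_k(g)&=T_k(fg)+O(1/k)\,,\\
[T_k(f),T_k(g)]&=\tfrac ikT_k(\{f,g\})+O(1/k^2)\,.
\end{split}
\end{equation}

\step{Step 1} We construct $t_k$. Fix a unitary representation $(Z,\pi)$ of $G$ whose set $\mathcal S$ of weights is so large that no non-zero polynomial of degree at most $n$ vanishes on it. Let $m_\nu$ be the multiplicity of $\nu\in\mathcal S$. Choose a regular dominant weight $\lambda$ such that the numbers $\langle\lambda,\nu\rangle$, $\nu\in\mathcal S$, are distinct.

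Let $M\subset\fg$ be the orbit of $\lambda$, and put $f_\xi(y):=\langle y,\xi\rangle$. We give $M$ its Borel--Weil structure, so that $\dim_\C M=n$ and $H^0(M,L^k)=V_{k\lambda}$, with signs such that $\{f_\xi,f_\zeta\}=-f_{[\xi,\zeta]}$. Set
\[
t_k(\xi):=ik\,T_k(f_\xi)\,.
\]
By \eqref{MM}, $\df(t_k)=O(1)$ for any twisting bundle $E$. For the trivial line bundle, Tuynman's formula \cite{Tu} gives $t_k=\rho_{k\lambda}+O(1)$.

By Bott's theorem, the sphere $S^{2n}$ carries a complex bundle of rank $n$ whose top Chern character integrates to $1$. We take for $E$ its pullback under a map $M\to S^{2n}$ of degree one. Thus
\begin{equation}\label{chE}
\ch(E)=n+[\mathrm{pt}]\,,
\end{equation}
where $[\mathrm{pt}]\in H^{2n}(M)$ has integral $1$.

\step{Step 2} We compute some invariants of $t_k$. For a linear map $t:\fg\to\fu(H)$, consider the Hermitian operator $\Omega(t):=-\sum_a\pi(e_a)\otimes t(e_a)$ on $Z\otimes H$. If $\mu/k\to\lambda$, then $Z\otimes V_\mu=\bigoplus_\nu m_\nu V_{\mu+\nu}$ for large $k$. Comparing Casimirs, we see that the eigenvalues of $\Omega(\rho_\mu)/k$ cluster at the points $\langle\lambda,\nu\rangle$, and that the cluster of $\nu$ contains
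\begin{equation}\label{count0}
m_\nu\,\Delta(\mu+\varrho+\nu)
\end{equation}
eigenvalues.

The operator $\Omega(t_k)/k$ is the compression of $-i\pi(y)=\sum_\nu\langle\lambda,\nu\rangle q_\nu(y)$ to the kernel of the Dirac operator twisted by $L^k\otimes E\otimes Z$. Here $q_\nu$ is the projection onto a subbundle $Z_\nu\subset M\times Z$ of rank $m_\nu$. Replace the trivial connection on $M\times Z$ by the sum of the induced connections on the $Z_\nu$. This changes the Dirac operator by $O(1)$, hence changes the projection onto its kernel by $O(k^{-1/2})$, because of the spectral gaps. The new operator commutes with the $q_\nu$. So the eigenvalues of $\Omega(t_k)/k$ cluster at the same points, and by the index theorem the cluster of $\nu$ has size
\[
\int_M\mathrm{Td}(M)\,\ch(L^k)\,\ch(Z_\nu)\,\ch(E)\,.
\]
For the trivial line bundle in place of $E$, this must equal \eqref{count0} with $\mu=k\lambda$. By \eqref{chE}, for our $E$ it therefore equals
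\begin{equation}\label{count1}
m_\nu\big(n\,\Delta(k\lambda+\varrho+\nu)+1\big)\,.
\end{equation}

\step{Step 3} Suppose that, along a subsequence, $t_k$ is within $o(k)$ of a representation $\rho=\bigoplus_{i=1}^r\rho_{\mu_i}$. Then $\mu_i=O(k)$. Choose a real polynomial $F$ on $\fg$ with zero set $M$, and fix an order of the factors in its monomials. By \eqref{MM}, $F(t_k/ik)=O(1/k)$, so $F(\rho/ik)=o(1)$. Applying this operator to the highest weight vectors and using \eqref{hw}, we get $F(\mu_i/k)=o(1)$. As $\lambda$ is the only dominant point of $M$, it follows that $\mu_i/k\to\lambda$ uniformly in $i$.

The clusters of $\Omega(\rho)/k$ and of $\Omega(t_k)/k$ have the same sizes for large $k$. Fix such a $k$ and put $\nu_i:=\mu_i-k\lambda$. By \eqref{count0} and \eqref{count1},
\begin{equation}\label{poly}
\sum_{i=1}^r\Delta(y+\nu_i)=n\,\Delta(y)+1
\end{equation}
for all $y\in k\lambda+\varrho+\mathcal S$, and hence identically. The top degree terms give $r=n$.

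Let $\partial_i$ be the derivative along $\nu_i$, acting on the space spanned by $\Delta$ and all its derivatives. By Taylor's formula, \eqref{poly} says that $\sum_i\partial_i^l=0$ on this space for $0<l<n$, and that $\sum_i\partial_i^n\Delta=n!$. By Newton's identities, the first $n-1$ elementary symmetric functions of the commuting operators $\partial_i$ vanish. Thus
\[
\prod_{i=1}^n(X-\partial_i)=X^n+(-1)^n\partial_1\cdots\partial_n\,.
\]
Substituting $X=\partial_i$ shows that $\partial_i^n$ does not depend on $i$. Therefore
\[
n!\,\Delta(\nu_1)=\partial_1^n\Delta=n!/n\,.
\]
This is impossible, since $\Delta(\nu_1)\in\Z$ and $n\ge2$. Hence $\liminf\dist(t_k)/k>0$, which proves the first statement of Theorem \ref{main-rank}.\qed

\subsection{Case of the Hilbert--Schmidt norm}

We delete one vector from a large irreducible representation, a device familiar for groups (see \cite{AD}). Let $\mu$ be a dominant weight of size $O(k)$, to be chosen below. Let $t_k'$ be the compression of $\rho_\mu$ to the orthogonal complement of a highest weight vector. By \eqref{hw}, each commutator defect of $t'_k$ has rank at most $2$ and norm $O(k)$. Thus $\df_2(t_k')=O(k)$. Likewise $\|\rho_\mu(e_a)-t_k'(e_a)\oplus0\|_2=O(k)$.

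Suppose that $\dist_2(t_k')=O(k)$ along a subsequence. Adding a trivial summand, we get a reducible representation $\rho=\bigoplus_i\rho_{\mu_i}$ on $V_\mu$, at Hilbert--Schmidt distance $O(k)$ from $\rho_\mu$. In particular $\mu_i\ne\mu$ for all $i$.

If $V_\tau$ occurs in $\Hom(V_{\mu_i},V_\mu)$, then $\mu-\mu_i$ is a weight of $V_\tau$. So the Casimir of $\Hom(V_{\mu_i},V_\mu)$ is at least $|\mu-\mu_i|^2$. Evaluating it on the inclusion $V_{\mu_i}\to V_\mu$ and summing over $i$, we obtain
\begin{equation}\label{gap}
\sum_i|\mu-\mu_i|^2\dim V_{\mu_i}\le\sum_a\|\rho_\mu(e_a)-\rho(e_a)\|_2^2=O(k^2)\,.
\end{equation}

If $n\ge3$, take $\mu=k\varrho$. Then $\dim V_\mu=(k+1)^n$, which contradicts \eqref{gap}.

If $n=2$, then $\fg=\su(2)\oplus\su(2)$. Take for $V_\mu$ the tensor product of the irreducible representations of dimensions $k$ and $k':=\lfloor\sqrt2\,k\rfloor$. Fix a small $c>0$. By \eqref{gap}, the summands with $|\mu-\mu_i|\ge ck$ have total dimension $O(1)$. Every other summand has dimension greater than $\frac12\dim V_\mu$, so there is exactly one of them. Its two factors have dimensions $k+a$ and $k'+b$, where $(a,b)\ne(0,0)$ is bounded by \eqref{gap}. Counting dimensions gives $(k+a)(k'+b)=kk'+O(1)$, whence $\sqrt2\,a+b=O(1/k)$. This contradicts the irrationality of $\sqrt2$, and completes the proof of Theorem \ref{main-rank}.\qed

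\end{document}
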